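\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{dash}{}{}{\itshape}{}{\bfseries}{. ---}{ }{}
\newtheoremstyle{dashrm}{}{}{}{}{\bfseries}{. ---}{ }{}
\theoremstyle{dash}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\theoremstyle{dashrm}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{idefi}{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ago}{\mathfrak{a}}
\newcommand{\cgo}{\mathfrak{c}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\lgo}{\mathfrak{l}}
\newcommand{\mgo}{\mathfrak{m}}
\newcommand{\ugo}{\mathfrak{u}}
\newcommand{\vgo}{\mathfrak{v}}
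\newcommand{\zgo}{\mathfrak{z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsl}{\backslash}
\newcommand{\upla}{\underline{\rho}}
\newcommand{\tl}{\mathsf{t}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Rel}{\operatorname{Re}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Periods of automorphic forms over non-reductive subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We regularize the periods of automorphic forms on a reductive group $G$ over subgroups that need not be reductive, under a non-degeneracy condition on the character of the unipotent radical. The condition holds for reductive subgroups, where we recover Zydor's functional, and for all Whittaker-induced periods, with or without theta series. We determine exactly when the result is independent of the regulator and when the period converges. For arbitrary subgroups, even spherical ones, we show that a regularization meromorphic in families need not exist.
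\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Our result}
Let $G$ be a connected reductive group over a number field, $G'\subset G$ a connected algebraic subgroup and $\xi$ an automorphic character of $G'(\A)$. Restricting scalars, we take $\Q$ as the base field, and we write $[G']=G'(\Q)\bsl G'(\A)$. The period $\int_{[G']}\phi\,\xi$ of an automorphic form $\phi\in\calA(G)$ usually diverges. For reductive $G'$, Zydor \cite{zyd} extended it to an equivariant functional on the forms whose exponents lie outside finitely many hyperplanes. We ask what happens when $G'$ is not reductive.

Write $G'=L\ltimes U$ with $L$ reductive and $U$ unipotent, and let $A$ be a maximal split torus of $L$. Gothic letters denote Lie algebras over $\Q$. Let $\psi$ be the standard character of $\Q\bsl\A$. On $U(\A)$ we have $\xi(\exp Y)=\psi(\ell(Y))$ for a unique $G'$-invariant linear form $\ell$ on $\ugo$.

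\begin{idefi}
The pair $(G',\xi)$ is \emph{non-degenerate} if there are an integer $d\ge1$ and a decreasing sequence $(\ggo^i)_{i\in\Z}$ of $A$-stable subspaces of $\ggo$, zero for large $i$, with $[\ggo^i,\ggo^j]\subset\ggo^{i+j}$, such that
\begin{itemize}
\item[(N1)] $\ggo^d\subset\ugo\subset\ggo^0$ and $\ell(\ggo^{d+1})=0$;
\item[(N2)] if $A$ acts on $Y\in\ugo\cap(\ggo^i\smallsetminus\ggo^{i+1})$ by a non-trivial character, then $\ell([\ggo^{d-i},Y])\ne0$.
\end{itemize}
\end{idefi}

The $\ggo^i$ need not exhaust $\ggo$. Thus the condition holds when $U=1$, and it survives when $G$ is enlarged. The main examples are given in Paragraph \ref{ss:ex}.

Assume for now that $A$ meets the center of $G$ in a finite group. The weights of $A$ on $\ggo$ cut $\ago=X_*(A)\otimes\R$ into cones. Let $\calR$ be a set of generators of the one-dimensional ones. Each $\nu\in\calR$ defines a parabolic subgroup $P_\nu$ of $G$, and $\calE_{P_\nu}(\phi)$ denotes the set of exponents of $\phi$ along it. For a representation $V$ of $A$ with weights $\al$, counted with multiplicity, put
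\begin{equation}\label{eq:rho}
\delta_V(H)=\sum_\al\max(-\pr{\al}{H},0),\qquad \upla=\tfrac12\delta_\ggo-\delta_\lgo-\delta_\ugo .
\end{equation}
The period is the integral over $[L]$ of
\begin{equation}\label{eq:f}
f_\phi(l)=\int_{[U]}\phi(ul)\xi(ul)\,du .
\end{equation}
We regularize it by means of
\[
Z_\kappa(f_\phi,s)=\int_{[L]}f_\phi(l)\,e^{-s\kappa(l)}\,dl,\qquad \Rel s\gg0,
\]
where $\kappa$ is a \emph{gauge} (Definition \ref{def:gauge}). An example is $\kappa(l)=\log\sum_{X\in\ggo}\Phi(\Ad(l^{-1})X)$, for any Schwartz function $\Phi\ge0$ on $\ggo(\A)$ with $\Phi(0)=1$.

\begin{itheo}[cf.\ Theorem \ref{thm:main} and Proposition \ref{prop:zyd}]\label{thm:A}
Let $(G',\xi)$ be non-degenerate and $\phi\in\calA(G)$. Along each $\nu\in\calR$, the function $f_\phi$ has a finite asymptotic expansion, whose normalized exponents form a set
\[
E_\nu(f_\phi)\subset\{\pr{\mu+\xi}{\nu}+\upla(\nu)\mid\mu\in\calE_{P_\nu}(\phi)\}.
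\]
\begin{enumerate}
\item The function $Z_\kappa(f_\phi,s)$ continues meromorphically to $\C$. Its constant term $\calP(\phi)$ at $s=0$ is independent of $\kappa$ if and only if no $E_\nu(f_\phi)$ contains $0$.
\item On the space $\calA(G)^*$ of such forms, $\calP(\phi_x)=\xi(x)\calP(\phi)$ for all $x\in G'(\A)$, where $\phi_x(y)=\phi(yx^{-1})$. Moreover, $\calP$ is meromorphic in families.
\item The function $f_\phi$ is integrable if and only if all elements of all the $E_\nu(f_\phi)$ have negative real part. Its integral is then $\calP(\phi)$.
\item For reductive $G'$, the functional $\calP$ extends that of \cite{zyd}.
\end{enumerate}
\end{itheo}

We prove this for finite central covers of $G(\A)$ as well. One would like to have it for every subgroup, but that statement is false.

\begin{itheo}[cf.\ Theorem \ref{thm:nat}]\label{thm:B}
The group $G=PGL_2^3\times GL_1$ has a connected spherical subgroup $G'$ and an entire family of automorphic forms $\phi_z$ such that $\int_{[G']}\phi_z$ converges absolutely for $\Rel z\gg0$ and has the line $\Rel z=0$ as a natural boundary.
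\end{itheo}

\subsection{On the proofs}
The difficulty is that an element $e^{t\la}$ of $A(\R)$ going to infinity stretches part of the orbit $[U]$. The orbit need not stay in one cusp, so one cannot simply replace $\phi$ by a constant term in \eqref{eq:f}.

In Section \ref{sec:lie} we show that non-degeneracy allows one to trade the stretched directions, one at a time, for contracted ones. Section \ref{sec:abs} concerns the group $L$ alone. There we integrate functions that have a finite expansion in a thin cone around each direction. In Section \ref{sec:rel} we turn each trade into an identity or an estimate, and deduce that $f_\phi$ is such a function. Thin cones suffice by compactness of the sphere, so the estimates can be crude. Section \ref{sec:per} contains the proofs of the two theorems.

\subsection{Example: Whittaker-induced periods}\label{ss:ex}
Let $(\mathsf e,\mathsf h,\mathsf f)$ be an $\mathfrak{sl}_2$-triple in $\ggo$, possibly zero. Let $\ggo(i)$ be the eigenspaces of $\mathsf h$ and $\ggo^i=\bigoplus_{j\ge i}\ggo(j)$. Let $\ell$ be the pairing with $\mathsf f$ under the Killing form. Take any connected reductive $L$ centralizing the triple, and any $L$-stable $\ugo$ with $\ggo^2\subset\ugo\subset\ggo^1$ and $\ell([\ugo,\ugo])=0$. As $\mathrm{ad}\,\mathsf f$ is injective on $\ggo(i)$ for $i\ge1$, the pair is non-degenerate with $d=2$. The Bessel, Shalika and Ginzburg--Rallis periods are of this kind. In Paragraph \ref{ss:theta} we reduce to this case the periods that involve theta series.

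The condition also has a geometric source. Let $\ggo=\bigoplus\ggo(i)$ be any Lie algebra grading with $\lgo\subset\ggo(0)$, and define $\ggo^i$ as before. Suppose that $\ugo$ is graded, that $\ggo^d\subset\ugo\subset\ggo^1$, and that $\ell$ is supported on $\ggo(d)$, so that it defines an element of $\ggo^*$. Then (N2) holds as soon as the stabilizer $U^\ell$ of this element in $U$ is trivial. This is automatic when the twisted cotangent bundle $G\times^{G'}(\ell+\ggo'^\perp)$ is affine. Indeed, $G'\ell=U\ell$ is closed, as an orbit of a unipotent group. So $G/(L\ltimes U^\ell)$ is closed in the bundle, and $U^\ell=1$ by Matsushima's criterion.

\subsection{Applications and comparison with previous works}
Regularized periods go back to Zagier \cite{zag} and to Jacquet, Lapid and Rogawski \cite{jlr}. After the Galois and Rankin--Selberg cases \cite{lr,iy}, Zydor \cite{zyd} treated all reductive subgroups by a mixed truncation and gave a convergence criterion. For non-reductive subgroups, the closest work is that of Haan \cite{haan}, who regularizes the Bessel and Fourier--Jacobi periods of classical and metaplectic groups by a truncation adapted to them. We know of no earlier result for general nilpotent orbits.

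Corollary \ref{cor:theta} applies to the period of every quadruple in the duality of Ben-Zvi, Sakellaridis and Venkatesh \cite{bzsv}, as written in \cite[\S1]{mwz}, and it needs no sphericity. The conjectures on these periods are stated for all discrete representations, where the integrals may diverge. The corollary defines them outside explicit hyperplanes.

We borrow several ideas. Asymptotically finite functions and their invariant integral away from critical exponents are due to Sakellaridis \cite{sak}, as is the use of Poisson summation in Lemma \ref{lem:gauge}. Our definition is local in the direction and we need converse statements, so we give complete proofs. The identity in Lemma \ref{lem:exch} is the exchange of roots, cf.\ \cite[Lemma 7.1]{grs}. The deformation in Proposition \ref{prop:str} is modelled on the deformation of Whittaker pairs in \cite{ggs,ggkps}. The subgroup in Theorem \ref{thm:B} is a variant of one studied in \cite{sak2}, and the natural boundary is Estermann's \cite{est}.

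We do not classify the pairs that admit a regularization. Non-degeneracy is not necessary: if $U$ is the unipotent radical of a parabolic subgroup and $\ell=0$, one can apply \cite{zyd} to a Levi subgroup. We also do not know whether an affine twisted cotangent bundle suffices in the absence of a grading.

\section{Unipotent subalgebras}\label{sec:lie}

\subsection{Elementary steps}
Fix $\la\in X_*(A)\otimes\R$. For a representation $V$ of $A$, write $V=V_-\oplus V_0\oplus V_+$ according to the sign of the weights on $\la$. A weight vector is a non-zero eigenvector of $A$. Extend $\ell$ to an $A$-invariant linear form on $\ggo$. It vanishes on the weight vectors of non-trivial weight.

Call $\vgo\subset\ggo$ \emph{admissible} if it is the Lie algebra of a unipotent subgroup $U_\vgo$ normalized by $A$, and $\ell([\vgo,\vgo])=0$. Let $X\in\ggo_+\smallsetminus\vgo$ be a weight vector such that
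\begin{equation}\label{eq:step}
[X,\vgo]\subset\vgo,\qquad \ell([X,[X,\vgo]])=0 .
\end{equation}
Put
\[
\cgo=\{Y\in\vgo\mid\ell([X,Y])=0\},\qquad \vgo'=\cgo\oplus\Q X .
\]
The space $\cgo$ contains $[X,\vgo]$ and, by the Jacobi identity, $[\vgo,\vgo]$. As $X$ is nilpotent, $\vgo'$ is admissible. We call the passage from $\vgo$ to $\vgo'$ a \emph{step}. It is an \emph{addition} if $\cgo=\vgo$. Otherwise it is an \emph{exchange}, and $\vgo=\cgo\oplus\Q Y$ for a vector $Y$ of weight opposite to that of $X$, with $\ell([X,Y])=1$. In both cases
\[
\vgo'_+=\vgo_+\oplus\Q X,\qquad \vgo'_0=\vgo_0,\qquad \vgo'_-\subset\vgo_- .
\]

\subsection{Straightening}

\begin{prop}\label{prop:str}
If $(G',\xi)$ is non-degenerate, a finite sequence of steps leads from $\ugo$ to $\ugo_0\oplus\ggo_+$.
\end{prop}

\begin{proof}
For a vector $X$ of weight $\al$ and $t\ge0$, put
\[
v_t(X)=\sup\{i\mid X\in\ggo^i\}+t\pr{\al}{\la},
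\]
with $\sup\varnothing=-\infty$. We have $v_t([X,Y])\ge v_t(X)+v_t(Y)$. By (N1), $\ell(X)=0$ whenever $v_t(X)>d$.

Consider pairs $(\vgo,t)$, where $\vgo$ is obtained from $\ugo$ by steps, such that for every weight vector $Y$:
\begin{itemize}
\item[(a)] if $Y\in\vgo_0+\vgo_+$, then $v_t(Y)\ge0$;
\item[(b)] if $Y\in\ugo_-$ and $v_t(Y)>0$, then $Y\in\vgo$;
\item[(c)] if $Y\in\ggo_+$ and $v_t(Y)>d$, then $Y\in\vgo$.
\end{itemize}
By (N1), $(\ugo,0)$ is such a pair. Properties (a) and (b) persist when $t$ increases.

Suppose $\vgo_-\neq0$. By (N2), each weight vector $Y\in\vgo_-$ has a partner $X_Y$ of opposite weight, with $\ell([X_Y,Y])\ne0$ and $v_t(X_Y)+v_t(Y)\ge d$ for all $t$. Since $\vgo$ is admissible, $X_Y\notin\vgo$. Hence (c) fails for large $t$. Increase $t$ to the largest value for which (c) holds. Some weight vector in $\ggo_+\smallsetminus\vgo$ then has $v_t=d$. Moreover, (c) gives $v_t(X_Y)\le d$, so $v_t(Y)\ge0$. With (a), this shows that $v_t\ge0$ on all weight vectors of $\vgo$.

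Let $\mgo$ be the span of the weight vectors with $v_t\ge d$. It is therefore stable under $\vgo$, and it is not contained in $\vgo$. We have $\mgo_0+\mgo_-\subset\ggo^d\subset\ugo$, so $\mgo_0+\mgo_-\subset\vgo$ by (b). By Engel's theorem, the $\vgo$-invariants of $\mgo/(\mgo\cap\vgo)$ form a non-zero $A$-stable subspace. We obtain a weight vector $X\in\mgo_+\smallsetminus\vgo$ with $[X,\vgo]\subset\vgo$. For a weight vector $Y\in\vgo$ we have $v_t([X,[X,Y]])\ge2d>d$, so \eqref{eq:step} holds. If $v_t(Y)>0$, then $v_t([X,Y])>d$, so $Y\in\cgo$. Thus $(\vgo',t)$ again satisfies (a), (b) and (c).

Each step increases $\dim\vgo_+$, so we reach an algebra $\vgo$ with $\vgo_-=0$. If $\vgo_+\ne\ggo_+$, Engel's theorem applied to $\ggo_+/\vgo_+$ gives a weight vector $X\in\ggo_+\smallsetminus\vgo$ with $[X,\vgo]\subset\vgo_+\subset\ker\ell$. It defines an addition. We repeat until $\vgo_+=\ggo_+$.
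\end{proof}

\section{Absolute theory}\label{sec:abs}

\subsection{Generalities}
Let $\bG$ be $G(\A)$, or a finite central extension of it with a splitting over $G(\Q)$. Unipotent subgroups of $G(\A)$ lift uniquely to $\bG$ \cite[Appendix I]{mw}. For $H\in X_*(A)\otimes\R$, we define $e^H\in\bG$ by the exponential map at the real place. Fix a faithful matrix representation of $G$, and pull back to $\bG$ the height
\[
\|g\|=\prod_{p\le\infty}\max_{i,j}\bigl(1,|g_{ij}|_p,|(g^{-1})_{ij}|_p\bigr).
\]
The letters $c$ and $C$ denote positive constants that may change from line to line. Automorphic quotients of unipotent groups have volume $1$.

Fix a self-dual rational representation $V$ of $L$ containing $\lgo$. Except in Paragraph \ref{ss:theta}, we will use $V=\ggo$. The common kernel of its weights lies in the real Lie algebra $\ago_L$ of the split center of $L$. As in \cite{zyd}, we leave this kernel out of the domain of integration. That is, we fix a complement to it in $\ago_L$, and let $\bL\subset\bG$ be the inverse image of this complement under the Harish-Chandra map $H_L:L(\A)\to\ago_L$. From now on
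\[
[L]=L(\Q)\bsl\bL,\qquad \ago=\{H\in X_*(A)\otimes\R\mid e^H\in\bL\}.
\]

The signs of the weights of $V$ partition $\ago$ into relatively open cones, which we call \emph{faces}. Their closures contain no lines. Let $\calR$ contain one generator of each one-dimensional face. For $\la\in\ago$, let $\zgo_\la$ be the span of the face of $\la$. Let $P'_\la=M'_\la N'_\la\subset L$ and $P_\la\subset G$ be the parabolic subgroups with Lie algebras $\lgo_0\oplus\lgo_+$ and $\ggo_0\oplus\ggo_+$.

\subsection{Reduction theory}
Fix a minimal parabolic subgroup of $L$ containing $A$. Every point of $[L]$ has a representative $e^Hg$ with $H\in\ago$ dominant and $g$ in a fixed compact set. For a simple root $\al$, let $P'_\al$ be the standard maximal parabolic subgroup whose unipotent radical contains the root space of $\al$. The next lemma is classical.

\begin{lem}\label{lem:red}
There is a $C$ with the following property. Let $H,H'\in\ago$ be dominant, let $\gamma\in L(\Q)$, and put $g=e^{-H'}\gamma e^H$ and $D=C(1+\log\|g\|)$. Then $|H-H'|\le D$, and $\gamma\in P'_\al(\Q)$ for every simple root $\al$ with $\pr{\al}{H}>D$.
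\end{lem}

\begin{proof}
Take an irreducible rational representation with a highest weight line $\Q w$ whose stabilizer is $P'_\al$. Let $\varpi$ be its weight. The other weights are at most $\varpi-\al$. Compare the adelic heights of the two sides of $e^{-H}\gamma^{-1}w=g^{-1}e^{-H'}w$. The right side has height at most $C\|g\|^ce^{-\pr{\varpi}{H'}}$. By the product formula, the left side has height at least $e^{-\pr{\varpi}{H}}$, and at least $e^{\pr{\al-\varpi}{H}}$ if $\gamma\notin P'_\al(\Q)$. The roles of $H$ and $H'$ can be exchanged. Finally, $e^{\pr{\chi}{H-H'}}=|\chi(g)|$ for every rational character $\chi$ of $L$. These characters and the $\varpi$ span $\ago^*$, and both claims follow.
\end{proof}

Put $\sigma(x)=1+\inf_{\gamma\in L(\Q)}\log\|\gamma x\|$. By the lemma, $\sigma(e^Hg)\asymp1+|H|$ for $g$ in a compact set.

\subsection{Asymptotically finite functions}
Write $(\tl_Hf)(g)=f(e^Hg)$. For a subspace $\zgo\subset\ago$, a continuous function is \emph{$\zgo$-finite} if its translates $\tl_Hf$, $H\in\zgo$, span a finite-dimensional space. A function $f$ is \emph{small at} $\la\ne0$ if there is an $\eps>0$ such that, for every $m$,
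\[
\sup_{\|g\|\le e^{\eps t}}|f(e^{t\la}g)|=O(e^{-mt})\qquad(t\to+\infty).
\]
It is then small at all points near $\la$.

\begin{defi}
A continuous function $f$ on $[L]$ with $|f(x)|\le C\|x\|^c$ is \emph{asymptotically finite} if, for every non-zero $\la\in\ago$, there is a $\zgo_\la$-finite function $f_\la$ on $N'_\la(\A)\bsl\bL$ such that $f-f_\la$ is small at $\la$.
\end{defi}

A polynomial exponential in $t$ that is $O(e^{-mt})$ for all $m$ is zero. We refer to this as \emph{uniqueness}. It shows that $f_\la$ is determined by $f$ and is left $M'_\la(\Q)$-invariant. Conjugating by the Weyl group of $L$, we see that it suffices to consider dominant $\la$.

For $\nu\in\calR$, let $E_\nu(f)\subset\C$ be the finite set of exponents that occur in the polynomial exponentials
\begin{equation}\label{eq:exp}
t\mapsto e^{-t\delta_\lgo(\nu)}f_\nu(e^{t\nu}g),\qquad g\in\bL .
\end{equation}

\begin{lem}\label{lem:prop}
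Suppose that $\nu\in\calR$ lies in the closure of the face of $\la$. Let $p$ be a polynomial and $\eta\in\R$. If $p(\tl_{\eta\nu})f_\nu$ is a constant, then $p(\tl_{\eta\nu})f_\la$ is the same constant.
\end{lem}

\begin{proof}
The points $\la_a=\nu+a(\la-\nu)$, $0<a\le1$, lie in the face of $\la$. Smallness is an open condition, so by uniqueness $f_{\la_a}$ is locally constant in $a$. Hence $f_{\la_a}=f_\la$. For $a$ near $0$, the function $f_\la-f_\nu$ is small at $\la_a$. Thus $p(\tl_{\eta\nu})(f_\la-f_\nu)$ is both $\zgo_\la$-finite and small at $\la_a$, and it vanishes.
\end{proof}

A family $(f_z)_{z\in\Omega}$ of asymptotically finite functions, over a complex manifold $\Omega$, is called \emph{holomorphic} if the following conditions hold.
\begin{itemize}
\item[-] The function $f_z(x)$ is continuous in $(z,x)$ and holomorphic in $z$.
\item[-] The growth bound and the smallness of $f_z-f_{z,\la}$ are locally uniform in $z$.
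\item[-] For each $\nu\in\calR$, there are finitely many holomorphic functions $e_{\nu,j}$ on $\Omega$ such that $\prod_j(\frac{d}{dt}-e_{\nu,j}(z))$ annihilates the functions \eqref{eq:exp} attached to $f_z$.
\end{itemize}

\subsection{Integrals over cones}
Let $\nu_1,\dots,\nu_r\in\calR$ be linearly independent elements of the closure of one face. For $x\in\R_+^r$ put $H(x)=\sum x_i\nu_i$. Note that $\delta_\lgo(H(x))$ is linear in $x$. Let $N'=N'_{\nu_1+\dots+\nu_r}$. Let $\omega$ be a complex measure on $\bL$ such that all powers of $\|g\|$ are $|\omega|$-integrable. For $\zeta\in\C^r$, set
\[
I(f,\zeta)=\int_{\R_+^r}\int_{\bL}\int_{[N']}f(ne^{H(x)}g)\,e^{\zeta\cdot x-\delta_\lgo(H(x))}\,dn\,d\omega(g)\,dx .
\]

\begin{lem}\label{lem:cone}
Let $(f_z)$ be a holomorphic family.
\begin{enumerate}
\item The integral $I(f_z,\zeta)$ converges absolutely if $\Rel(e_{\nu_i,j}(z)+\zeta_i)<0$ for all $i,j$.
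\item There is a holomorphic function on $\Omega\times\C^r$ that equals $I(f_z,\zeta)\prod_{i,j}(e_{\nu_i,j}(z)+\zeta_i)$ wherever the integral converges absolutely.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n$ range over a relatively compact fundamental domain, and denote the integrand by $h(x)$. Fix $\eta>0$ and let $\sh_i$ be the shift $x_i\mapsto x_i+\eta$. For $J\subset\{1,\dots,r\}$ put
\[
p_i(X)=\prod_j\bigl(X-e^{\eta(e_{\nu_i,j}(z)+\zeta_i)}\bigr),\qquad h^J=\prod_{i\in J}p_i(\sh_i)\,h,
\]
and let $B_J$ be the set of $x\in\R_+^r$ with $x_i\le\eta\deg p_i$ for all $i\notin J$. We claim that for every $m$, locally uniformly in $(z,\zeta)$,
\begin{equation}\label{eq:dec}
\iint|h^J(x)|\,dn\,d|\omega|(g)=O(e^{-m|x|}),\qquad x\in B_J .
\end{equation}

This is clear for bounded $x$. By compactness, we may then assume that $x$ is large and that $x/|x|$ is close to a given unit vector $x^0\in\R_+^r$ supported in $J$. Put $\la=H(x^0)$. For any $\eps>0$, the $g$ with $\|g\|>e^{\eps|x|}$ contribute $O(e^{-m|x|})$, by the growth bound and the assumption on $\omega$.

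For the other $g$, write $ne^{H(x)}g=e^{|x|\la}g'$. Since $e^{-H(x)}ne^{H(x)}$ is bounded, $\log\|g'\|/|x|$ is as small as we wish, provided that $\eps$ and the neighborhood of $x^0$ are small. The same holds after a bounded shift of $x$. We may therefore replace $f_z$ by $f_{z,\la}$ in $h^J$, with an error $O(e^{-m|x|})$. Choose $i\in J$ with $x^0_i>0$. Then $\nu_i$ lies in the closure of the face of $\la$. As $N'\subset N'_\la M'_\la$, we have
\[
f_{z,\la}(ne^{\eta\nu_i}y)=f_{z,\la}(e^{\eta\nu_i}ny),\qquad y\in\bL .
\]
By Lemma \ref{lem:prop}, $p_i(\sh_i)$ annihilates the modified integrand. This proves \eqref{eq:dec}.

Now let $\varphi$ be a continuous function on $\R_+$, let $\sh$ be the shift by $\eta$, and let $p=\sum c_kX^k$ be monic. If $\varphi$ is integrable, then
\begin{equation}\label{eq:one}
p(1)\int_0^\infty\varphi=\int_0^\infty p(\sh)\varphi+\int_0^{\eta\deg p}w_p\,\varphi,\qquad w_p=\sum_kc_k1_{[0,k\eta]} .
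\end{equation}
If the roots of $p$ lie in the open unit disc, then, whether or not $\varphi$ is integrable,
\begin{equation}\label{eq:two}
\int_0^\infty|\varphi|\le C\int_0^\infty|p(\sh)\varphi|+C\int_0^{\eta\deg p}|\varphi| .
\end{equation}
For $p=X-q$, this follows by integrating $|\varphi(x+\eta)|\le|q\varphi(x)|+|p(\sh)\varphi(x)|$ over long finite intervals. The general case follows by induction.

Applying \eqref{eq:two} in each variable and using \eqref{eq:dec}, we get (1). Applying \eqref{eq:one} in each variable, we get, wherever $I$ converges absolutely,
\[
I(f_z,\zeta)\prod_ip_i(1)=\sum_J\int_{B_J}\prod_{i\notin J}w_{p_i}(x_i)\iint h^J(x)\,dn\,d\omega(g)\,dx .
\]
The right side is holomorphic on $\Omega\times\C^r$ by \eqref{eq:dec}. On a given relatively compact open set, and for $\eta$ small, $\prod_ip_i(1)$ is the product in (2) times a holomorphic unit. This gives the required function on $\Omega'\times B$, for $\Omega'$ relatively compact and $B$ a large ball. For fixed $z$ it is determined by its values at very negative $\Rel\zeta$, so these functions glue.
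\end{proof}

\begin{prop}\label{prop:fam}
Let $(f_z)$ be a holomorphic family. There is a holomorphic function on $\Omega$ that equals $\prod_{\nu,j}e_{\nu,j}(z)\cdot\int_{[L]}f_z$ whenever $f_z$ is integrable. The function $f_z$ is integrable if $\Rel e_{\nu,j}(z)<0$ for all $\nu,j$.
\end{prop}

\begin{proof}
By \cite[Lemma 6.4]{art}, for a sufficiently regular $T$ we have
\[
\sum_{P'}\ \sum_{\gamma\in P'(\Q)\bsl L(\Q)}F^{P'}(\gamma x,T)\,\tau_{P'}(H_{P'}(\gamma x)-T)=1 .
\]
Here $P'=M'N'$ runs over the standard parabolic subgroups of $L$, and $\tau_{P'}$ is the characteristic function of the positive chamber of $\ago_{P'}$. The function $F^{P'}(\cdot,T)$ comes, through the Iwasawa decomposition, from the characteristic function of a relatively compact subset of $M'(\Q)\bsl M'(\A)^1$. The intersection of each chamber with $\ago$ is a union of faces, and on it $\delta_\lgo=2\rho_{P'}$. Triangulate the closures of these faces without adding rays. Then $\int_{[L]}f$ becomes a finite sum of integrals $I(f,0)$, with compactly supported positive measures $\omega$. Now apply Lemma \ref{lem:cone}.
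\end{proof}

\subsection{Gauges}

\begin{defi}\label{def:gauge}
A \emph{gauge} is a real asymptotically finite function $\kappa$ such that $c\sigma-C\le\kappa\le C\sigma$, and such that for each $\nu\in\calR$ there is a constant $c_\nu$ with $\tl_{t\nu}\kappa_\nu=\kappa_\nu+c_\nu t$ for all $t$.
\end{defi}

Necessarily $c_\nu>0$. Right translates of gauges by $\bL$ are gauges. By Lemma \ref{lem:prop}, $\tl_H\kappa_\la-\kappa_\la$ is a constant for $H\in\zgo_\la$. So, if $f$ is asymptotically finite, $(fe^{-s\kappa})_{s\in\C}$ is a holomorphic family, with
\[
(fe^{-s\kappa})_\la=f_\la e^{-s\kappa_\la},\qquad E_\nu(fe^{-s\kappa})=E_\nu(f)-sc_\nu .
\]

\begin{lem}\label{lem:gauge}
Let $\Phi\ge0$ be a Schwartz function on $V(\A)$ with $\Phi(0)=1$, and put $\vartheta(x)=\sum_{v\in V}\Phi(x^{-1}v)$. Then $\log\vartheta$ is a gauge.
\end{lem}

\begin{proof}
For $\la\ne0$, put
\[
\vartheta_\la(x)=\sum_{v_0\in V_0}\int_{V_+(\A)}\Phi(x^{-1}(v_0+v))\,dv .
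\]
This function is positive and left $N'_\la(\A)$-invariant. It is an eigenfunction of $\tl_H$ for $H\in\zgo_\la$. Let $\Psi_g$ be the partial Fourier transform of $v\mapsto\Phi(g^{-1}v)$ along $V_+$, and let $V'=V_-\oplus(V_+)^*$. Poisson summation gives
\[
(\vartheta-\vartheta_\la)(e^{t\la}g)=e^{t\delta_V(\la)}\sum_{v_0\in V_0}\ \sum_{0\ne v'\in V'}\Psi_g(v_0,e^{-t\la}v') .
\]
The vectors that contribute have a common denominator at most $C\|g\|^c$. For all $k\ge1$ we have $|\Psi_g(w)|\le C_k\|g\|^{ck}(1+|w_\infty|)^{-k}$. Finally, $e^{-t\la}$ expands $V'(\R)$ by at least $e^{\beta t}$, for some $\beta>0$. The difference is thus $O(e^{Ct}(\|g\|^{c}e^{-\beta t})^k)$ for all $k$, and it is small at $\la$. Since $\vartheta\ge1$, so is $\log\vartheta-\log\vartheta_\la$.

The same bounds give $\vartheta(g)\le C\|g\|^c$, hence $\log\vartheta\le C\sigma$. For $g$ in a compact set, counting the multiples of a vector of weight $\al$ gives $\vartheta(e^Hg)\ge ce^{\pr{\al}{H}}$. As $V$ is self-dual, $\max_\al\pr{\al}{H}\ge c|H|$. The lower bound follows.
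\end{proof}

\subsection{The regularized integral}

\begin{theo}\label{thm:abs}
Let $f$ be asymptotically finite and let $\kappa$ be a gauge.
\begin{enumerate}
\item The integral $Z_\kappa(f,s)=\int_{[L]}fe^{-s\kappa}$ converges for $\Rel s\gg0$ and continues meromorphically to $\C$. Its poles lie in $\bigcup_\nu c_\nu^{-1}E_\nu(f)$.
\item Its constant term at $s=0$ is independent of $\kappa$ if and only if $0\notin\bigcup_\nu E_\nu(f)$.
\item The function $f$ is integrable if and only if $\bigcup_\nu E_\nu(f)$ lies in the open left half-plane. In this case $\int_{[L]}f=Z_\kappa(f,0)$.
\end{enumerate}
\end{theo}

\begin{proof}
Proposition \ref{prop:fam}, applied to $fe^{-s\kappa}$, gives (1), as well as the sufficiency and the equality in (3). Suppose that $0$ is not an exponent, and let $\kappa_1,\kappa_2$ be gauges. By the same proposition, $\int fe^{-s_1\kappa_1-s_2\kappa_2}$ continues to a meromorphic function on $\C^2$ that is holomorphic at the origin. Restricting it to the two axes gives $Z_{\kappa_1}(f,0)=Z_{\kappa_2}(f,0)$.

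It remains to prove necessity in (2) and (3). Fix a dominant $\nu\in\calR$ and write $P'_\nu=P'=M'N'$. Let $t(x)$ be a linear function of $H_{P'}(x)$ with $t(e^{a\nu}x)=t(x)+a$. Let $\calY$ be its zero set in $N'(\A)M'(\Q)\bsl\bL$. This quotient is identified with $\R\times\calY$ by $(t,y)\mapsto e^{t\nu}y$. Its invariant measure is $e^{-t\delta_\lgo(\nu)}\,dt\,dy$, where $dy$ has full support. Write
\[
e^{-t\delta_\lgo(\nu)}f_\nu(t,y)=\sum_{z\in E_\nu(f)}\sum_ja_{z,j}(y)\,t^je^{zt},\qquad \kappa_\nu(t,y)=c_\nu t+k(y),
\]
with continuous functions $a_{z,j}$ and $k$.

For a compact set $\calY_0\subset\calY$, let $\calU\subset P'(\Q)\bsl\bL$ be the set where $t\ge t_0$ and $y\in\calY_0$. Its points have representatives $e^{t\nu}g'$ with $g'$ in a fixed compact set. By Lemma \ref{lem:red}, for large $t_0$ the map $\calU\to[L]$ is injective and proper. On $\calU$, both $f-f_\nu$ and $\kappa-\kappa_\nu$ are $O(e^{-mt})$ for all $m$. If $f$ is integrable, Fubini's theorem shows that $a_{z,j}$ vanishes almost everywhere on $\calY_0$ whenever $\Rel z\ge0$. As $\calY_0$ is arbitrary, this proves (3).

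Let $b_0\ge0$ be a continuous function supported in $\calY_0$. Let $\beta$ be continuous, equal to $0$ on $(-\infty,t_0]$ and to $1$ on $[t_0+1,\infty)$. Define $b$ on $[L]$ to be $\beta(t)b_0(y)$ on $\calU$ and $0$ elsewhere. We check that $b$ is asymptotically finite. Let $\la\neq0$ be dominant, and let $x=e^{t\la}g$ with $t$ large and $\|g\|\le e^{\eps t}$. If $b(x)\ne0$, then $\gamma x=e^{t'\nu}g'$ for some $\gamma\in L(\Q)$, some $t'\ge t_0$ and a bounded $g'$. Lemma \ref{lem:red} gives $|t\la-t'\nu|\le C(1+\eps t)$. If $\la\notin\R_+\nu$, this is impossible for small $\eps$, so $b_\la=0$. If $\la=\nu$ and $\eps$ is small, the lemma gives $\gamma\in P'(\Q)$. Since $t(x)$ is large, we get $b_\nu(t,y)=b_0(y)$. Consequently $\kappa+\theta b$ is a gauge for every $\theta\in\R$.

Up to an entire function vanishing at $s=0$, the difference $Z_{\kappa+\theta b}(f,s)-Z_\kappa(f,s)$ equals
\[
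\sum_{z,j}\frac{j!}{(c_\nu s-z)^{j+1}}\int_\calY a_{z,j}(y)\,e^{-sk(y)}\bigl(e^{-s\theta b_0(y)}-1\bigr)\,dy .
\]
Suppose $0\in E_\nu(f)$, and let $j$ be maximal with $a_{0,j}\ne0$. The constant term at $s=0$ of this expression is a polynomial in $\theta$. Its coefficient of $\theta^{j+1}$ is
\[
\frac{(-1)^{j+1}}{(j+1)c_\nu^{j+1}}\int_\calY a_{0,j}\,b_0^{j+1}\,dy,
\]
which is non-zero for a suitable $b_0$. This proves (2).
\end{proof}

\section{Relative theory}\label{sec:rel}

\subsection{Estimates}
Fix a non-zero $\la\in\ago$. Let $R$ denote the right action of the enveloping algebra of $\ggo(\R)$. Let $\calT$ be the space of smooth functions $f$ on $\bG$ that are right invariant under a compact open subgroup $K$ of the finite adelic group, and for which there is an $r$ such that
\begin{equation}\label{eq:umg}
|R(D)f(g)|\le C_D\|g\|^r\quad\text{for all }D .
\end{equation}
No left invariance is required. Let $\calN_\la$ be the space of $f\in\calT$ for which there is a $c$ such that
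\begin{equation}\label{eq:neg}
|R(D)f(e^{t\la}g)|\le C_{D,m}\,e^{-mt}\|g\|^{cm}\quad\text{for all }D,\ m\ge1,\ t\ge0,\ g\in\bG .
\end{equation}
Such functions are small at $\la$: take $\eps=1/(2c)$.

Let $X\in\ggo_+$ have weight $\al$, and put $x(a)=\exp(aX)$ for $a\in\A$. The vector $\Ad(g_\infty^{-1})X$ has norm at most $C\|g\|^2$. Clearing denominators, we find a positive integer $q(g)\le C\|g\|^2$ such that
\begin{equation}\label{eq:q}
g^{-1}x(q(g)\widehat\Z)\,g\subset K .
\end{equation}
For a cover, one multiplies the integer obtained in $G(\A)$ by the degree.

\begin{lem}\label{lem:add}
If $f\in\calT$ is left $x(\Q)$-invariant, then $f-\int_{\Q\bsl\A}f(x(a)\,\cdot)\,da$ lies in $\calN_\la$.
\end{lem}

\begin{proof}
By \eqref{eq:q}, $a\mapsto f(x(a)e^{t\la}g)$ is a function on $\Q\bsl\A/q(g)\widehat\Z\cong\R/q(g)\Z$. It differs from its mean by at most $q(g)^k$ times the supremum of its $k$-th derivative. That derivative is
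\[
e^{-kt\pr{\al}{\la}}\bigl(R(\Ad(g_\infty^{-1})X)^kf\bigr)(x(a)e^{t\la}g),
\]
and we may take $a\in[0,1]\times\widehat\Z$. The difference is thus at most $C_ke^{(Cr-k\pr{\al}{\la})t}\|g\|^{4k+r}$. Take for $k$ a large fixed multiple of $m$. The same argument applies to $R(D)f$, with the same $r$ and $K$.
\end{proof}

For an admissible $\vgo$, let $\psi_\vgo$ be the character $\exp Y\mapsto\psi(\ell(Y))$ of $U_\vgo(\A)$. Call $f$ \emph{$\vgo$-equivariant} if $f(ug)=\psi_\vgo(u)^{-1}f(g)$ for $u\in U_\vgo(\A)$. This property is preserved by $R(D)$ and, since $\ell$ is $A$-invariant, by $\tl_H$ for $H\in\ago$. If $\phi\in\calT$ is left $G(\Q)$-invariant, then
\[
\phi_\vgo(g)=\int_{[U_\vgo]}\phi(ug)\psi_\vgo(u)\,du
\]
is a $\vgo$-equivariant element of $\calT$. For an addition from $\vgo$ to $\vgo'$, Lemma \ref{lem:add} gives
\begin{equation}\label{eq:add}
\phi_\vgo-\phi_{\vgo'}\in\calN_\la .
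\end{equation}

\begin{lem}\label{lem:exch}
Consider an exchange from $\vgo=\cgo\oplus\Q Y$ to $\vgo'=\cgo\oplus\Q X$, and put $y(b)=\exp(bY)$. For every $\vgo'$-equivariant $f\in\calT$, the integral
\[
J_Yf(g)=\int_\A f(y(b)g)\,db
\]
converges absolutely and defines an element of $\calT$. It lies in $\calN_\la$ if $f$ does. Moreover,
\[
\tl_HJ_Y=e^{-\pr{\al}{H}}J_Y\tl_H\quad(H\in\ago),\qquad \phi_\vgo=J_Y\phi_{\vgo'} .
\]
\end{lem}

\begin{proof}
We have $[X,\vgo]\subset\cgo$, $\ell([X,Y])=1$ and $\ell([X,\cgo])=0$. Hence
\begin{equation}\label{eq:heis}
x(a)y(b)=u\,y(b)x(a),\qquad u\in U_\cgo(\A),\quad\psi_\cgo(u)=\psi(ab).
\end{equation}
As $\tl_{t\la}f$ is $\vgo'$-equivariant, it follows that
\[
f(e^{t\la}y(b)x(a)g)=\psi(ab)\,f(e^{t\la}y(b)g).
\]
By \eqref{eq:q}, $f(e^{t\la}y(b)g)$ vanishes unless the finite part of $b$ lies in $q(g)^{-1}\widehat\Z$, a set of volume $q(g)$. In that case $\|y(b)g\|\le C\bigl(\|g\|(1+|b_\infty|)\bigr)^{c_1}$, for a fixed $c_1$. Differentiating $k$ times in $a_\infty$ gives
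\[
|f(e^{t\la}y(b)g)|\le C_k(1+|b_\infty|)^{-k}\|g\|^{2k}\max_D|R(D)f(e^{t\la}y(b)g)|,
\]
where $D$ runs over a finite set depending on $k$.

Insert \eqref{eq:umg}, with $t=0$ and $k=\lceil c_1r\rceil+2$. The integral converges and is bounded by a power of $\|g\|$ that depends only on $r$. The same holds for $R(D)f$, so $J_Yf\in\calT$. The relation with $\tl_H$ follows by a change of the variable $b_\infty$. If $f\in\calN_\la$, insert \eqref{eq:neg} instead, with $k=\lceil c_1cm\rceil+2$. We get $|J_Yf(e^{t\la}g)|\le C_me^{-mt}\|g\|^{c'm}$, with $c'$ depending only on $c$. Again the same holds for $R(D)f$, so $J_Yf\in\calN_\la$.

Finally, $\phi_\cgo$ is left invariant under $x(\Q)$ and $y(\Q)$. For $\beta\in\Q$, \eqref{eq:heis} gives
\[
\phi_{\vgo'}(y(\beta)g)=\int_{\Q\bsl\A}\phi_\cgo(x(a)y(\beta)g)\,da=\int_{\Q\bsl\A}\phi_\cgo(x(a)g)\psi(-a\beta)\,da .
\]
By Fourier inversion, $\phi_\cgo(g)=\sum_{\beta\in\Q}\phi_{\vgo'}(y(\beta)g)$. Replace $g$ by $y(b)g$ and integrate over $\Q\bsl\A$.
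\end{proof}

\subsection{Asymptotics of Fourier coefficients}
Let $\calA(G)$ be the space of left $G(\Q)$-invariant functions in $\calT$ that are finite under the center of the enveloping algebra. It contains the usual automorphic forms and is stable under $\bG$. For $P=P_\la$, the constant term $\phi_P$ is finite under the split center of the Levi subgroup \cite[I.2.17, I.3.1]{mw}. Its generalized eigenvalues are the $\mu+\rho_P$ with $\mu\in\calE_P(\phi)$, and $\pr{\rho_P}{\la}=\frac12\delta_\ggo(\la)$. We write $\xi(e^H)=e^{\pr{\xi}{H}}$ and $U_0=U_{\ugo_0}$. For a cover, $\xi$ is an automorphic character of the inverse image of $G'(\A)$.

\begin{theo}\label{thm:asy}
Let $(G',\xi)$ be non-degenerate. There is a basis $Y_1,\dots,Y_k$ of $\ugo_-$ such that, for all $\phi\in\calA(G)$, the iterated integral
\[
\phi_{\ugo,\la}(g)=\int_\A\cdots\int_\A\int_{[U_0]}\phi_P\bigl(u\exp(b_kY_k)\cdots\exp(b_1Y_1)g\bigr)\xi(u)\,du\,db_k\cdots db_1
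\]
converges at each stage and has the following properties.
\begin{enumerate}
\item We have $\phi_\ugo-\phi_{\ugo,\la}\in\calN_\la$. The constants depend on $\phi$ only through $K$ and the constants in \eqref{eq:umg}.
\item The function $\phi_{\ugo,\la}$ is left $N'_\la(\A)$-invariant.
\item Let $\zgo\subset\ago$ be a subspace that centralizes $U_0$, and suppose that $\phi_P$ is $\zgo$-finite. Then so is $\phi_{\ugo,\la}$. The representation of $\zgo$ that it generates is a quotient of the one generated by $\phi_P$, twisted by $H\mapsto e^{\mathrm{tr}(H|\ugo_-)}$.
\end{enumerate}
\end{theo}

\begin{proof}
Take the sequence of steps of Proposition \ref{prop:str}, and let $Y_1,\dots,Y_k$ be the vectors removed in the successive exchanges. They form a basis of $\ugo_-$. We show by descending induction along the sequence that each $\phi_\vgo$ is the sum of an $\R\la$-finite function $\phi_\vgo^\infty\in\calT$ and an element of $\calN_\la$.

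For the last algebra $\vgo=\ugo_0\oplus\ggo_+$, the function $\phi_\vgo=\int_{[U_0]}\phi_P(u\,\cdot)\xi(u)\,du$ is itself $\R\la$-finite. For an addition, we take $\phi_\vgo^\infty=\phi_{\vgo'}^\infty$, by \eqref{eq:add}. For an exchange, note that
\[
\phi_{\vgo'}(e^{t\la}ug)=\psi_{\vgo'}(u)^{-1}\phi_{\vgo'}(e^{t\la}g),\qquad u\in U_{\vgo'}(\A).
\]
By uniqueness, $\phi_{\vgo'}^\infty$ is $\vgo'$-equivariant, and hence so is $\phi_{\vgo'}-\phi_{\vgo'}^\infty$. Lemma \ref{lem:exch} applies to both functions, and we take $\phi_\vgo^\infty=J_Y\phi_{\vgo'}^\infty$.

At the end $\phi_\ugo^\infty=\phi_{\ugo,\la}$, which proves (1). Part (3) follows from the relation between $\tl_H$ and $J_Y$. For (2), adjoin to $\ugo$ a basis of weight vectors of $\lgo_+$, in decreasing order of $\pr{\al}{\la}$. These steps are additions, because $\ell([\lgo,\ugo])=0$. So $\phi_{\ugo\oplus\lgo_+}-\phi_{\ugo,\la}\in\calN_\la$, and uniqueness shows as before that $\phi_{\ugo,\la}$ is $(\ugo\oplus\lgo_+)$-equivariant.
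\end{proof}

\section{Invariant period}\label{sec:per}

\subsection{The period}
Take $V=\ggo$. The function $f_\phi$ of \eqref{eq:f} is the restriction of $\xi\phi_\ugo$ to $\bL$.

A family $(\phi_z)_{z\in\Omega}$ in $\calA(G)$ is called \emph{holomorphic} if the following conditions hold.
\begin{itemize}
\item[-] The function $\phi_z(g)$ is continuous in $(z,g)$ and holomorphic in $z$.
\item[-] The group $K$ and the constants in \eqref{eq:umg} can be chosen locally uniformly in $z$.
\item[-] For each $\nu\in\calR$, there are finitely many holomorphic functions $\mu_{\nu,j}$ such that $\prod_j(\frac{d}{dt}-\mu_{\nu,j}(z))$ annihilates $e^{-t\delta_\ggo(\nu)/2}(\phi_z)_{P_\nu}(e^{t\nu}g)$ for all $g$.
\end{itemize}
For such a family, with $\upla$ as in \eqref{eq:rho}, put
\[
\Delta(z)=\prod_{\nu,j}\bigl(\mu_{\nu,j}(z)+\pr{\xi}{\nu}+\upla(\nu)\bigr).
\]

\begin{theo}\label{thm:main}
Let $(G',\xi)$ be non-degenerate and let $\phi\in\calA(G)$.
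\begin{enumerate}
\item The function $f_\phi$ is asymptotically finite, and for every $\nu\in\calR$
\[
E_\nu(f_\phi)\subset\{\pr{\mu+\xi}{\nu}+\upla(\nu)\mid\mu\in\calE_{P_\nu}(\phi)\}.
\]
\item For every gauge $\kappa$, the function $Z_\kappa(f_\phi,s)$ is meromorphic on $\C$. Its constant term at $0$ is independent of $\kappa$ exactly when $\phi$ lies in the subspace
\[
\calA(G)^*=\{\phi\in\calA(G)\mid 0\notin E_\nu(f_\phi)\text{ for all }\nu\in\calR\}.
\]
\item This subspace is stable under $U(\A)\bL$. On it, the functional $\calP(\phi)=Z_\kappa(f_\phi,0)$ satisfies $\calP(\phi_x)=\xi(x)\calP(\phi)$ for all $x\in U(\A)\bL$.
\item The function $f_\phi$ is integrable if and only if every $E_\nu(f_\phi)$ lies in the open left half-plane. In this case $\calP(\phi)=\int_{[L]}f_\phi$.
\item In a holomorphic family, $\phi_z\in\calA(G)^*$ whenever $\Delta(z)\ne0$, and $\Delta(z)\calP(\phi_z)$ extends holomorphically to $\Omega$.
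\end{enumerate}
\end{theo}

\begin{proof}
The character $|\xi|$ factors through $H_L$, so $\xi$ has moderate growth. On $N'_\la(\A)$, the character $\xi$ is given by an $A$-invariant linear form on $\lgo_+$, so it is trivial. The space $\zgo_\la$ centralizes $\ggo_0$. By Theorem \ref{thm:asy}, $f_\phi$ is therefore asymptotically finite, and $(f_\phi)_\la$ is the restriction of $\xi\phi_{\ugo,\la}$. For $\la=\nu$ we have $\mathrm{tr}(\nu|\ugo_-)=-\delta_\ugo(\nu)$, and (1) follows.

Parts (2) and (4) now follow from Theorem \ref{thm:abs}.

For $x\in U(\A)$ we have $f_{\phi_x}=\xi(x)f_\phi$. For $x\in\bL$ we have $f_{\phi_x}(l)=\xi(x)f_\phi(lx^{-1})$. In both cases the sets $E_\nu$ are unchanged. In the second case
\[
Z_\kappa(f_{\phi_x},s)=\xi(x)Z_{\kappa(\cdot\,x)}(f_\phi,s),
\]
and $\kappa(\cdot\,x)$ is a gauge. So (3) follows from (2).

Finally, by Theorem \ref{thm:asy}, the functions $f_{\phi_z}e^{-s\kappa}$ form a holomorphic family over $\Omega\times\C$, with $e_{\nu,j}=\mu_{\nu,j}(z)+\pr{\xi}{\nu}+\upla(\nu)-sc_\nu$. Apply Proposition \ref{prop:fam} and set $s=0$ to obtain (5).
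\end{proof}

\subsection{The case of reductive $G'$}
Suppose that $U=1$ and $\bG=G(\A)$, and define $\bL$ by means of the orthogonal complement, as in \cite{zyd}. Zydor's space $\calA(G)^{\xi-reg}$ consists of the usual automorphic forms such that $\pr{\mu+\xi}{\nu}+\upla(\nu)\ne0$ for all $\nu\in\calR$ and $\mu\in\calE_{P_\nu}(\phi)$. It is contained in $\calA(G)^*$.

\begin{prop}\label{prop:zyd}
On $\calA(G)^{\xi-reg}$, the functional $\calP$ equals that of \cite[Theorem 4.1]{zyd}.
\end{prop}

\begin{proof}
We use the results of \cite[\S3.7]{zyd}. Let $Q$ run over the parabolic subgroups of $G$ attached to the dominant faces $\zgo_Q^+$, and put $Q'=Q\cap L$. For sufficiently positive $T$,
\[
\phi(x)=\sum_Q\ \sum_{\gamma\in Q'(\Q)\bsl L(\Q)}\tau_Q(H_{0'}(\gamma x)_Q-T_Q)\,\Lambda^{T,Q}\phi(\gamma x).
\]
Here $H_{0'}$ is the Harish-Chandra map of the minimal parabolic subgroup of $L$, the subscript $Q$ denotes projection to the span of $\zgo_Q^+$, and $\tau_Q$ is the characteristic function of $\zgo_Q^+$. The truncation $\Lambda^{T,Q}\phi$ is left $N_{Q'}(\A)$-invariant. It is finite under the span of $\zgo_Q^+$, with exponents among those of $\phi_Q$, and it decreases rapidly in the remaining directions.

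For $\Rel s\gg0$, the function $Z_\kappa(f_\phi,s)$ is thus a finite sum of terms
\[
\int_{\zgo_Q^+}p(H)\,e^{\pr{\mu+\xi}{H}+\upla(H)}\int_\bL\int_{[N_{Q'}]}e^{-s\kappa(ne^Hg)}\,dn\,d\omega(g)\,dH,
\]
where $p$ is a polynomial, $\mu\in\calE_Q(\phi)$, and $\omega$ is a measure as in Lemma \ref{lem:cone}. After a triangulation, each term is a sum of derivatives in $\zeta$ of integrals $I(e^{-s\kappa},\zeta)$. By that lemma and the assumption on $\phi$, these are holomorphic in $(s,\zeta)$ near $s=0$ and the relevant value of $\zeta$. We may therefore set $s=0$ first and then continue in $\zeta$. The term becomes the total mass of $\omega$ times the analytic continuation of $\int_{\zgo_Q^+}p(H)e^{\pr{\mu+\xi}{H}+\upla(H)}\,dH$. The sum of these quantities is the formula of \cite[Theorem 4.1(3)]{zyd}.
\end{proof}

\subsection{Periods against theta series}\label{ss:theta}
Let the triple $(\mathsf e,\mathsf h,\mathsf f)$, the form $\ell$ and the group $L$ be as at the start of Paragraph \ref{ss:ex}. Let $S$ be any symplectic representation of $L$. The form $\ell([\cdot,\cdot])$ is symplectic on $\ggo(1)$. Put $W=\ggo(1)\oplus S$ and $N=\exp\ggo^1$. Send $Y\in\ggo^1$ to the pair formed by its component in $\ggo(1)$ and by $\ell(Y)$. This defines a homomorphism $\jmath$ from $N$ to the Heisenberg group of $W$.

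Let $\Theta$ be a theta series with central character $\psi$ on the metaplectic Jacobi group of $W$. Let $\xi$ be an automorphic character of the resulting cover of $L(\A)$. In the setting of \cite{bzsv,mwz} this cover splits, and $\xi$ is the character given by the splitting. The period attached to these data is the integral over $[L]$ of
\[
f_{\phi,\Theta}(l)=\xi(l)\int_{[N]}\phi(nl)\,\Theta(\jmath(n)l)\,dn .
\]

\begin{cor}\label{cor:theta}
Take $V=\ggo\oplus S$, and let $\ggo_{\mathsf f}$ be the centralizer of $\mathsf f$. Theorem \ref{thm:main} holds for the functions $f_{\phi,\Theta}$, with
\[
\upla=\tfrac12\delta_{\ggo_{\mathsf f}\oplus S}-\delta_\lgo .
\]
In part (3), the group $N(\A)\bL$ acts on $\phi\otimes\Theta$, and $\xi$ is taken to be trivial on $N(\A)$.
\end{cor}

\begin{proof}
Let $W^\sharp$ be the sum of $W$ and a hyperbolic plane, and put $G^\sharp=G\times Sp(W^\sharp)$. The Jacobi group of $W$ lies in the stabilizer of an isotropic line of $W^\sharp$. The center $Z\cong\mathbb G_a$ of the Heisenberg group is then a long root subgroup. Consider
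\[
U^\sharp=\{(n,\jmath(n)z)\mid n\in N,\ z\in Z\}\subset G^\sharp,
\]
with the character $\psi(-z)$. Together with the diagonal copy of $L$, this is an instance of Paragraph \ref{ss:ex}. The triple is the sum of the given one and a triple for the long root. The pair is thus non-degenerate.

The Weil representation of $W^\sharp$ has a mixed model, on functions of $a\in\A$ with values in the Weil representation of $W$. For a suitable additive character, the Heisenberg element $(w,z)$ acts on the value at $a$ through $(aw,a^2z)$. Take the tensor product of the vector defining $\Theta$ with a Schwartz function equal to $1$ at $a=1$ and to $0$ at $a=-1$. The corresponding theta series $\Theta^\sharp$ is an automorphic form, and on the Jacobi group
\[
\int_{[Z]}\Theta^\sharp(z\,\cdot)\,\psi(-z)\,dz=\Theta .
\]
Hence $f_{\phi,\Theta}=f_{\phi\otimes\Theta^\sharp}$, and Theorem \ref{thm:asy} applies.

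Fix $\la\neq0$, and use the mixed model attached to the isotropic subspace $W_+$. The constant term of $\Theta^\sharp$ in the direction $\la$ is the term indexed by $0\in W_-$. For $H\in\zgo_\la$, it is an eigenfunction of $\tl_H$ with eigenvalue $e^{\frac12\mathrm{tr}(H|W_+)}$. Moreover, $\zgo_\la$ centralizes $U_0^\sharp$. So Theorem \ref{thm:asy}(3) applies with $\zgo=\zgo_\la$, and the proof of Theorem \ref{thm:main} goes through with
\[
\upla=\tfrac12\delta_\ggo+\tfrac12\delta_W-\delta_\lgo-\delta_{\ggo^1}.
\]
As representations of $A$, we have $\ggo(i)\cong\ggo(-i)$ and $\ggo(0)\oplus\ggo(1)\cong\ggo_{\mathsf f}$. This gives the stated value.
\end{proof}

\subsection{A degenerate pair}
Let $G=PGL_2^3\times GL_1$. Put $a(y)=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$ and $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Take $\xi=1$ and
\[
L=\{(a(y),a(y),a(y),y)\},\qquad U=\{(n(x_1),n(x_2),n(x_3),1)\mid x_1+x_2+x_3=0\}.
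\]
The triples of affine coordinates with non-zero sum form an open orbit of $G'=L\ltimes U$ on $(\mathbb P^1)^3$. So $G'$ is spherical. Condition (N1) holds for the filtration with $\ggo^i=\ugo$ for $i\le0$ and $\ggo^1=0$, but (N2) cannot hold because $\ell=0$.

\begin{theo}\label{thm:nat}
There is an automorphic form $\varphi$ on $PGL_2$ with the following property. For the holomorphic family $\phi_z=\varphi\otimes\varphi\otimes\varphi\otimes|\cdot|^{z-3/2}$, $z\in\C$, the integral $\int_{[G']}\phi_z$ converges absolutely for $\Rel z\gg0$. It continues meromorphically to $\Rel z>0$, but not across any point of the line $\Rel z=0$.
\end{theo}

\begin{proof}
Let $d(m)$ be the number of divisors of $m$. The completed spherical Eisenstein series at the central point has the expansion
\[
\mathrm E(x+iy)=\sqrt y\,(\log y+c_0)+2\sqrt y\sum_{m\ne0}d(|m|)K_0(2\pi|m|y)e^{2\pi imx},
\]
with a constant $c_0$. Put $\varphi(g)=\mathrm E(g)-\mathrm E(g\,n_2)$, where $n_2$ is $n(1/2)$ placed at the prime $2$. For $x\in\R\times\widehat\Z$ and $y\in\R_{>0}\times\widehat\Z^\times$, we get
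\[
\varphi(n(x)a(y))=4\sqrt{y_\infty}\sum_{m\text{ odd}}d(|m|)K_0(2\pi|m|y_\infty)e^{2\pi imx_\infty}.
\]
This decays exponentially as $y_\infty\to\infty$ and grows at most polynomially as $y_\infty\to0$. So the period converges absolutely for $\Rel z\gg0$.

Integration over $[U]$ retains the terms with three equal indices $m$. The period is therefore a non-zero constant times
\[
\int_0^\infty K_0(2\pi y)^3\,y^z\,\frac{dy}{y}\ \cdot\sum_{m>0\text{ odd}}\frac{d(m)^3}{m^z}.
\]
By the expansion of $K_0$ at $0$, the first factor continues to a non-zero meromorphic function on $\C$. Since $\sum_{k\ge0}(k+1)^3X^k=(1+4X+X^2)(1-X)^{-4}$, the second factor is
\[
(1-2^{-z})^4\,\zeta(z)^4\prod_{p>2}(1+4p^{-z}+p^{-2z}).
\]
Estermann \cite{est} proved the following for $h\in\Z[X]$ with $h(0)=1$. The product $\prod_ph(p^{-z})$ continues meromorphically to $\Rel z>0$, and the imaginary axis is a natural boundary unless all roots of $h$ are roots of unity. Here the roots are $-2\pm\sqrt3$, which proves the theorem.
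\end{proof}

For this pair, then, no functional can both agree with the convergent period and depend meromorphically on $z\in\C$ in the family $(\phi_z)$.

\end{document}
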